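\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\id}{id}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\DEB}{\Delta_{\mathrm{EB}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Quantum local differential privacy breaks entanglement\\ one dimension at a time}
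\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum local differential privacy (QLDP) limits how well the outputs of a channel can be told apart, and thereby also limits the entanglement that the channel can transmit. Bhalerao, Nuradha and Leditzky proved that an $\eps$-QLDP channel with input dimension $d_A$ is entanglement-breaking when $\eps\le\log\frac{d_A}{d_A-1}$. We strengthen this theorem in three ways. First, $d_A$ can be replaced by the smaller of the input and output dimensions, $m$, and the resulting threshold is exact for every pair of dimensions. Second, this is the case $r=m$ of a law that covers all privacy levels: if $\eps\le\log\frac r{r-1}$, then the channel has Schmidt number at most $m-r+1$. Channels built from antisymmetric tensors attain this bound for every $r$, so the largest Schmidt number above the threshold is $m-1/\eps+O(1)$. Third, every $(\eps,\delta)$-QLDP channel is within $O(\eps\sqrt{d_A}+\delta d_A)$ of an entanglement-breaking channel in diamond norm, and both terms are of optimal order. As applications, we obtain a composition theorem and a simulation theorem for private learning that do not depend on the size of the input.
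\end{abstract}

\tableofcontents

\section{Introduction}

A user who hands a quantum system to an untrusted server can protect it by first adding noise. Differential privacy \cite{DMNS} quantifies this kind of protection, and it has been carried over to quantum channels in \cite{ZY,AR,HRS}. In the local model, the probability of a measurement outcome may change by a factor of at most $e^\eps$ between any two inputs. Optimal mechanisms in this model are studied in \cite{NBL,Yoshida}, and the composition of private channels in \cite{AN}. The definition does not mention a reference system, so it is not evident how much entanglement a private channel can preserve.

Bhalerao, Nuradha and Leditzky \cite{BNL} showed that an $\eps$-QLDP channel with input dimension $d_A$ preserves none when $\eps\le\log(d_A/(d_A-1))$, and that no larger function of $d_A$ alone has this property. In the same range of $\eps$, they showed that an $(\eps,\delta)$-QLDP channel is within distance $(d_A-1)\delta$ of an entanglement-breaking one. Since then, Guan and Qin \cite{GQ} have met the threshold $\log2$ in the parallel composition of qubit channels, and Li, Guan and Ying \cite{LGY} have studied adversaries who keep a reference system. To our knowledge, the threshold of \cite{BNL} is the best one known.

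Two questions remain. The threshold is exponentially small in the number of input qubits, even for a mechanism that releases a single qubit. Is this necessary? And how much entanglement can survive above the threshold? We answer both. Throughout, $d_A,d_B\ge2$ are the input and output dimensions, and
\[
m=\min\{d_A,d_B\},\qquad \eps_r=\log\frac r{r-1}\quad(r\ge2).
\]

\subsection{Main results}

\noindent\textbf{The smaller dimension sets the threshold.}
Every $\eps$-QLDP channel with
\[
\eps\le\log\frac m{m-1}
\]
is entanglement-breaking, and for every pair $(d_A,d_B)$ this fails at every larger $\eps$ (Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}). For a mechanism that maps $n$ qubits to one, the threshold rises from about $2^{-n}$ to $\log2$. Additional classical output does not count toward $d_B$.

\medskip\noindent\textbf{The Schmidt number at every privacy level.}
For $2\le r\le m$, every $\eps_r$-QLDP channel satisfies
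\[
\SN(\cN)\le m-r+1,
\]
where $\SN(\cN)$ is the largest Schmidt number that $\cN$ can preserve with a reference system (Theorem~\ref{thm:upper}). For each $m$ and $r$ we construct a channel with input dimension $m$ that attains this bound (Theorem~\ref{thm:lower}). This determines the largest Schmidt number exactly at every $\eps_r$, and to within one at every other $\eps$. The growth above the threshold is fast: at about twice the threshold, the Schmidt number can already exceed $m/2$.

\medskip\noindent\textbf{Approximate entanglement breaking beyond the threshold.}
Let $\DEB(\cN)$ be half the diamond-norm distance from $\cN$ to the entanglement-breaking channels. We prove, with no restriction on $\eps$, that
\[
\DEB(\cN)\le\tfrac12\sqrt m\,\sinh\eps
\qquad\text{and}\qquad
\DEB(\cN)\le\tfrac12\sqrt{d_A}\,\sinh\eps+2(d_A-1)\delta
\]
for $\eps$-QLDP and $(\eps,\delta)$-QLDP channels, respectively (Theorem~\ref{thm:dist}). Approximate entanglement breaking therefore persists up to $\eps\approx m^{-1/2}$, whereas the bound of \cite{BNL} stops at $\eps\approx d_A^{-1}$. Both terms are optimal up to universal constants (Theorem~\ref{thm:distopt}).

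\subsection{Structure of the paper}
Section~\ref{sec:bg} collects definitions. Section~\ref{sec:main} proves the threshold, Section~\ref{sec:sn} the Schmidt number law, and Section~\ref{sec:dist} the distance bounds. Section~\ref{sec:app} gives the applications, and Section~\ref{sec:concl} lists what remains open. Appendix~\ref{app} contains a random construction used in Section~\ref{sec:dist}.

\section{Background}\label{sec:bg}

\subsection{Notation}
Hilbert spaces are complex and finite-dimensional, $\cL(A)$ is the space of operators on $A$, and $\|\cdot\|$ is the operator norm. We write $X_\pm\ge0$ for the positive and negative parts of a Hermitian operator $X$. The unnormalized Choi operator of a linear map $\cN\colon\cL(A)\to\cL(B)$ is $J(\cN)=\sum_{i,j}\ket i\bra j\otimes\cN(\ket i\bra j)$, so that
\begin{equation}\label{eq:choi}
\cN(X)=\Tr_A[(X^T\otimes I)J(\cN)].
\end{equation}
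The map is a channel exactly when $J(\cN)\ge0$ and $\Tr_BJ(\cN)=I$.

The \emph{Schmidt number} $\SN(J)$ of a bipartite operator $J\ge0$ is the least $k$ such that $J=\sum_s\proj{w_s}$ with all $w_s$ of Schmidt rank at most $k$ \cite{TH}. It is unchanged by conjugation with an invertible local operator. The operators with $\SN(J)\le1$ are called separable, and they form a closed convex cone. We put $\SN(\cN)=\SN(J(\cN))$. For a channel, this is the largest Schmidt number of $(\id\otimes\cN)(\omega)$ over all states $\omega$ \cite{CK}.

We call a linear map \emph{entanglement-breaking} (EB) if its Choi operator is separable. For channels, this is equivalent to having a measure-and-prepare form \cite{HSR}. Finally,
\[
\DEB(\cN)=\min\{\tfrac12\|\cN-\cM\|_\diamond:\ \cM\text{ is an EB channel}\}.
\]

\subsection{Quantum local differential privacy}
A channel $\cN$ is \emph{$(\eps,\delta)$-QLDP} \cite{HRS} if
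\[
\Tr[M\cN(\rho)]\le e^\eps\Tr[M\cN(\sigma)]+\delta
\]
for all states $\rho,\sigma$ and all $0\le M\le I$. It is \emph{$\eps$-QLDP} if this holds with $\delta=0$. Our proofs pass through maps that are not channels, so we extend the second notion.

\begin{definition}
A linear map $\cN\colon\cL(A)\to\cL(B)$ is \emph{$\eps$-private} if $0\le\cN(\rho)\le e^\eps\cN(\sigma)$ for all states $\rho,\sigma$.
\end{definition}

A channel is $\eps$-private exactly when it is $\eps$-QLDP.

\begin{lemma}\label{lem:closure}
Let $\cN$ be $\eps$-private. Then so are $\cN\circ\Lambda$, for every positive trace-preserving map $\Lambda$, and $X\mapsto K\cN(X)K^\dagger$, for every operator $K$ from $B$ to another space.
\end{lemma}
\begin{proof}
The map $\Lambda$ sends states to states, and conjugation by $K$ preserves operator inequalities.
\end{proof}

\section{The smaller dimension sets the threshold}\label{sec:main}

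We first describe the idea. An entanglement witness for $J(\cN)$ corresponds to a positive map $\Lambda$ from the output back to the input \cite{HHH}. A local filter makes $\Lambda$ trace-preserving, a normalization that is also used in \cite{GB}. Privacy is inherited by $\cN\circ\Lambda$, although $\Lambda$ is not completely positive. The input of this composite map is $B$, so the input-dimension argument of \cite{BNL} applies to it with $d_B$ in place of $d_A$. This forces the witness to take a nonnegative value.

\begin{theorem}\label{thm:main}
Every $\eps$-private map $\cN\colon\cL(A)\to\cL(B)$ with $\eps\le\eps_m$ is entanglement-breaking. In particular, this holds for every $\eps$-QLDP channel with $\eps\le\eps_m$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\eps\le\eps_{d_A}$ suffices.} This is the argument of \cite{BNL}, repeated to show that it needs neither complete positivity nor trace preservation. Let $d=d_A$, and for a pure state $\psi$ let $R_\psi=(d+1)\psi-I$. The Haar moment $\int\psi^{\otimes2}\,d\psi=(I+F)/(d(d+1))$, with $F$ the swap, gives
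\begin{equation}\label{eq:frame}
\cN(X)=d\int\Tr[\psi X]\,\cN(R_\psi)\,d\psi .
\end{equation}
Complete $\psi$ to an orthonormal basis of pure states $\psi,\psi_2,\dots,\psi_d$. Then
\begin{equation}\label{eq:R}
\cN(R_\psi)=d\,\cN(\psi)-\sum_{i=2}^d\cN(\psi_i)\ge\bigl(d-(d-1)e^\eps\bigr)\cN(\psi)\ge0 .
\end{equation}
Hence $J(\cN)=d\int\psi^T\otimes\cN(R_\psi)\,d\psi$ is separable.

\emph{Step 2: $\eps\le\eps_{d_B}$ suffices.} Suppose that $J(\cN)$ is not separable. By hyperplane separation, there is a Hermitian $W$ that has nonnegative expectation in every product vector and satisfies $\Tr[WJ(\cN)]<0$. After adding a small multiple of the identity to $W$, we may assume that $Q=\Tr_AW$ is positive definite. Put
\[
W'=(I\otimes Q^{-1/2})W(I\otimes Q^{-1/2}),\qquad \cN'(X)=Q^{1/2}\cN(X)Q^{1/2}.
\]
Then $W'$ is nonnegative on product vectors, $\Tr_AW'=I_B$, and $\Tr[W'J(\cN')]=\Tr[WJ(\cN)]<0$.

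Define $\Lambda\colon\cL(B)\to\cL(A)$ by
\[
\Lambda(Y)=\bigl(\Tr_B[W'(I\otimes Y)]\bigr)^T.
\]
This map is positive, because $\Lambda(\proj y)=(\bra yW'\ket y)^T\ge0$. It preserves the trace, because $\Tr_AW'=I_B$. By Lemma~\ref{lem:closure}, the map $\cN'\circ\Lambda\colon\cL(B)\to\cL(B)$ is $\eps$-private. Step~1 shows that its Choi operator is separable, and hence positive semidefinite.

Let $\ket\Omega=\sum_a\ket{aa}\in B\otimes B$. We have $\Lambda(\ket a\bra b)^T=\bra bW'\ket a$, where the matrix element is taken on $B$ only. By \eqref{eq:choi},
\begin{align*}
0\le\bra\Omega J(\cN'\circ\Lambda)\ket\Omega
&=\sum_{a,b}\bra a\,\cN'\bigl(\Lambda(\ket a\bra b)\bigr)\,\ket b\\
&=\sum_{a,b}\Tr\bigl[\bra bW'\ket a\,\bra aJ(\cN')\ket b\bigr]=\Tr[W'J(\cN')],
\end{align*}
which is a contradiction.
\end{proof}

The theorem has an approximate version. Its first case sharpens the bound $(d_A-1)\delta$ of \cite{BNL}.

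\begin{proposition}\label{prop:delta}
Let $\cN$ be an $(\eps,\delta)$-QLDP channel. Then $\DEB(\cN)\le s/(1+s)$, where one may take
\[
s=(d_A-1)\delta\ \text{ if }\eps\le\eps_{d_A},\qquad s=d_B(d_B-1)\delta\ \text{ if }\eps\le\eps_{d_B}.
\]
\end{proposition}
\begin{proof}
We may assume $\delta>0$. It suffices to find a channel $\cM'$ such that $\cN+s\cM'$ is EB. Indeed, $\cM=(\cN+s\cM')/(1+s)$ is then an EB channel with $\cN-\cM=\frac s{1+s}(\cN-\cM')$.

In the first case, the equality in \eqref{eq:R} and the privacy condition give $\Tr[M\cN(R_\psi)]\ge-s$ for all $0\le M\le I$. Thus $\Tr[\cN(R_\psi)_-]\le s$. Adding a nonnegative multiple of $I$ to $\cN(R_\psi)_-/s$ yields a state $\sigma_\psi$ with $\cN(R_\psi)+s\sigma_\psi\ge0$. By \eqref{eq:frame}, we can take $\cM'(X)=d_A\int\Tr[\psi X]\sigma_\psi\,d\psi$.

In the second case, rank-one projections $M$ give $\cN(\rho)\le e^\eps\cN(\sigma)+\delta I$. Take $\cM'(X)=\Tr[X]I/d_B$. Then $\cN+s\cM'$ maps $\rho$ to $\cN(\rho)+(d_B-1)\delta I$, and
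\[
\cN(\rho)+(d_B-1)\delta I\le e^\eps\cN(\sigma)+d_B\delta I\le\frac{d_B}{d_B-1}\bigl(\cN(\sigma)+(d_B-1)\delta I\bigr).
\]
So $\cN+s\cM'$ is $\eps_{d_B}$-private, and Theorem~\ref{thm:main} applies.
\end{proof}

Optimality follows from the example in \cite[Sec.~III]{BNL}. It is shown there that the map
\begin{equation}\label{eq:Tt}
\cT_t(X)=tX^T+(1-t)\Tr[X]\,I/d
\end{equation}
on $\C^d$ is a channel for $-\frac1{d-1}\le t\le0$, and that it is not EB for $t<t_0:=-\frac1{d^2-1}$. For $-\frac1{d-1}<t<0$ its optimal privacy parameter is $\log\frac{1-t}{1+(d-1)t}$, which equals $\eps_d$ at $t=t_0$.

\begin{proposition}\label{prop:sharp}
For all $d_A,d_B\ge2$ and $\eps>\eps_m$, some $\eps$-QLDP channel from $A$ to $B$ is not entanglement-breaking.
\end{proposition}
\begin{proof}
Take $d=m$ and $t$ slightly below $t_0$, so that $\cT_t$ is $\eps$-QLDP and not EB. Precede $\cT_t$ by a channel from $A$ to $\C^m$ that acts as the identity on an $m$-dimensional subspace, and follow it by an isometry into $B$. The result is $\eps$-QLDP by Lemma~\ref{lem:closure}. It is not EB, because its restriction to that subspace is $\cT_t$ up to an isometry.
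\end{proof}

\begin{remark}\label{rem:hybrid}
Suppose that the output consists of a classical message of any length and a quantum system of dimension $b$, so that $\cN=\bigoplus_y\cN_y$. If $\cN$ is $\eps$-QLDP, then each block $\cN_y$ is $\eps$-private with output dimension $b$. Hence $\cN$ is EB whenever $\eps\le\eps_b$.
\end{remark}

\section{Privacy controls the Schmidt number}\label{sec:sn}

\subsection{The upper bound}
The next lemma is a form of the sub-block bound of \cite{HLLM}, which underlies the Schmidt number trimming lemma of \cite{CMW}. We include a short proof.

\begin{lemma}\label{lem:trim}
Let $J\ge0$ act on $X\otimes Y$, and let $P$ be a projection of rank $r$ on $X$. If $(P\otimes I)J(P\otimes I)$ is separable, then $\SN(J)\le\dim X-r+1$.
\end{lemma}
\begin{proof}
Write $J=\sum_s\proj{w_s}$ and $(P\otimes I)J(P\otimes I)=\sum_t\proj{u_t}$ with product vectors $u_t$. Pad the two lists with zeros to the same length. The vectors $(P\otimes I)w_s$ and $u_t$ decompose the same operator, so $u_t=\sum_sU_{ts}(P\otimes I)w_s$ for some unitary matrix $U$. The vectors $w_t'=\sum_sU_{ts}w_s$ again decompose $J$. Each $w_t'=u_t+((I-P)\otimes I)w_t'$ has Schmidt rank at most $1+\dim X-r$.
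\end{proof}

\begin{theorem}\label{thm:upper}
If $\cN$ is an $\eps$-QLDP channel, $2\le r\le m$ and $\eps\le\eps_r$, then $\SN(\cN)\le m-r+1$.
\end{theorem}
\begin{proof}
Compress $J(\cN)$ to $r$ basis vectors of the smaller of the two systems. The result is the Choi operator of $\cN$ with its input restricted, or its output compressed, to $r$ dimensions. This map is $\eps$-private by Lemma~\ref{lem:closure}, so it is EB by Theorem~\ref{thm:main}. Now apply Lemma~\ref{lem:trim}.
\end{proof}

For $m=d_A$, this bound can also be obtained by combining the bounded-reference theorem of \cite{BNL} with \cite{CMW}. The case $m=d_B$ needs Theorem~\ref{thm:main}. The main point of this section is that the bound is attained, even though its proof uses only one $r$-dimensional block of $J(\cN)$.

\subsection{Antisymmetric channels attain the bound}
Cariello \cite{Cariello} obtained Schmidt number about $d/2$ on $\C^d\otimes\C^d$ by adding one antisymmetric vector to the projection onto the symmetric subspace. A range argument for a perturbed state also appears in \cite{JL}. We adapt this idea in two ways. We use antisymmetric tensors of order $r$, whose squared overlap with any unit product vector is at most $1/r$; this gives privacy. We also entangle the added vector with an auxiliary register; this gives the full Schmidt number $d-r+1$.

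Fix $2\le r\le d$ and let $V=\C^d$. Let $\wedge^kV$ be the antisymmetric subspace of $V^{\otimes k}$. An orthonormal basis $(e_i)$ of $V$ induces an orthonormal basis $(e_S)_{|S|=k}$ of $\wedge^kV$, and for $|S|=r$,
\begin{equation}\label{eq:wedge}
e_S=r^{-1/2}\sum_{i\in S}\pm\,e_i\otimes e_{S\setminus\{i\}} .
\end{equation}
Thus $\wedge^rV\subset V\otimes\wedge^{r-1}V$. Let $\Pi$ be the projection of $V\otimes\wedge^{r-1}V$ onto this subspace, and let $n=\binom dr$ be its rank. Take a register $C$ with an orthonormal basis $(f_S)_{|S|=r}$, and set
\[
E=\wedge^{r-1}V\otimes C,\qquad v=n^{-1/2}\sum_{|S|=r}e_S\otimes f_S\in V\otimes E .
\]
For $0<t\le1$, define an operator on $V\otimes E$ by
\[
K_t=I-\Pi\otimes I_C+t\proj v .
\]
Since $v$ is a unit vector in the range of $\Pi\otimes I_C$, we have
\begin{equation}\label{eq:sandwich}
0\le I-\Pi\otimes I_C\le K_t\le I .
\end{equation}

\begin{lemma}\label{lem:K}
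The operator $K_t$ has the following properties.
\begin{enumerate}
\item[(i)] $1-\frac1r\le\bra{x\otimes y}K_t\ket{x\otimes y}\le1$ for all unit vectors $x\in V$ and $y\in E$.
\item[(ii)] $\Tr_EK_t$ is a positive multiple of $I_V$, and $gI\le\Tr_VK_t\le(g+t)I$ with $g=d-\frac{d-r+1}r\ge1$.
\item[(iii)] $\SN(K_t)\ge d-r+1$ across $V:E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The projection $\Pi$ does not depend on the basis, so we may evaluate it in a basis with $e_1=x$. By \eqref{eq:wedge},
\[
\bra x\Pi\ket x=\frac1r\sum_{S\ni1}\proj{e_{S\setminus\{1\}}}\le\frac Ir .
\]
The claim now follows from \eqref{eq:sandwich}.

(ii) Equation \eqref{eq:wedge} also gives $\Tr_{\wedge^{r-1}V}\Pi=\frac ndI$ and $\Tr_V\Pi=\frac{d-r+1}rI$. Moreover, $\Tr_C\proj v=\Pi/n$. Hence $\Tr_EK_t$ is a multiple of the identity, and the multiple is positive by (i). Similarly, $\Tr_VK_t=gI+t\Tr_V\proj v$, where the last partial trace is a state. Finally, $g\ge d(1-1/r)\ge1$.

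(iii) Let $K_t=\sum_s\proj{w_s}$. Since $\bra vK_t\ket v=t>0$, some $w=w_s$ satisfies $\alpha:=\langle v|w\rangle\ne0$. This vector lies in the range of $K_t$, which is $\ker(\Pi\otimes I_C)\oplus\C v$. Therefore
\begin{equation}\label{eq:range}
(\Pi\otimes I_C)w=\alpha v .
\end{equation}
Suppose that $w$ has Schmidt rank at most $d-r$. Then $w\in U^\perp\otimes E$ for some subspace $U\subset V$ of dimension $r$. Let $u$ be a unit vector spanning the one-dimensional space $\wedge^rU$. As $u\in U\otimes\wedge^{r-1}V$, we have $(\bra u\otimes I_C)w=0$. On the other hand, $\Pi u=u$, so \eqref{eq:range} gives
\[
(\bra u\otimes I_C)w=\alpha\,(\bra u\otimes I_C)v=\alpha\,n^{-1/2}\sum_S\langle u|e_S\rangle f_S .
\]
This vector has norm $|\alpha|n^{-1/2}\neq0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $2\le r\le d$ and $N=\binom d{r-1}\binom dr$.
\begin{enumerate}
\item[(a)] There is an $\eps_r$-QLDP channel from $\C^d$ to $\C^N$ with Schmidt number exactly $d-r+1$.
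\item[(b)] For every $\eps>\eps_r$, there is an $\eps$-QLDP channel from $\C^N$ to $\C^d$ with Schmidt number at least $d-r+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Note that $N=\dim E\ge d$.

(a) By Lemma~\ref{lem:K}(ii), there is a $c>0$ such that $cK_1$ is the Choi operator of a channel $\cN$ from $V$ to $E$. By \eqref{eq:choi} and Lemma~\ref{lem:K}(i), we have $c(1-\frac1r)I\le\cN(\rho)\le cI$ for all pure states $\rho$, and hence for all states. So $\cN$ is $\eps_r$-QLDP. Lemma~\ref{lem:K}(iii) and Theorem~\ref{thm:upper} give $\SN(\cN)=d-r+1$.

(b) Now regard $E$ as the input, and let $G=\Tr_VK_t$. The operator $(I_V\otimes G^{-1/2})K_t(I_V\otimes G^{-1/2})$ is the Choi operator of a channel $\cN$ from $E$ to $V$, and it has the same Schmidt number as $K_t$. For a unit vector $y\in E$ we have $\frac1{g+t}\le\|G^{-1/2}y\|^2\le\frac1g$. Lemma~\ref{lem:K}(i) then gives
\[
\frac{1-1/r}{g+t}\,I\le\cN(\rho)\le\frac1g\,I
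\]
for every state $\rho$. Thus $\cN$ is QLDP with parameter $\eps_r+\log(1+t/g)$, which is at most $\eps$ for small $t$.
\end{proof}

\begin{corollary}\label{cor:law}
Let $\eps>0$ and $r=\lfloor1/(1-e^{-\eps})\rfloor$. Let $k$ be the largest Schmidt number of an $\eps$-QLDP channel with input dimension $d$ and arbitrary output dimension. If $r\ge d$, then $k=1$. Otherwise
\[
d-r\le k\le d-r+1 ,
\]
and $k=d-r+1$ when $1/(1-e^{-\eps})$ is an integer. Except for this last equality, the same statements hold for output dimension $d$ and arbitrary input dimension.
\end{corollary}
\begin{proof}
The definition of $r$ means that $\eps_{r+1}<\eps\le\eps_r$, where $\eps_1=\infty$. The upper bounds follow from Theorems~\ref{thm:main} and~\ref{thm:upper}, and are trivial for $r=1$. The lower bound $d-r$ is Theorem~\ref{thm:lower} with $r+1$ in place of $r$. If $1/(1-e^{-\eps})$ is an integer, then $\eps=\eps_r$ and Theorem~\ref{thm:lower}(a) applies directly.
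\end{proof}

Since $1/\eps<1/(1-e^{-\eps})<1/\eps+1$, the corollary says that $k=d-1/\eps+O(1)$ for all $\eps\ge\eps_d$, with an absolute implied constant. For example, $r=\lceil d/2\rceil$ gives $\eps_r\approx2/d$ and Schmidt number $\lfloor d/2\rfloor+1$.

\section{Approximate entanglement breaking beyond the threshold}\label{sec:dist}

A channel can have a large Schmidt number and still be close to an EB channel. We now show that this is always the case when $\eps\ll m^{-1/2}$. The proof compares $\cN$ with a dephased version of itself and writes the difference as an average over random phases.

\begin{lemma}\label{lem:phase}
Let $H=(H_{ij})_{i,j=1}^n$ be a block operator with $0\le H\le I$. Let $z_1,\dots,z_n$ be independent and uniform on the unit circle, and put $L_z=\sum_{i\ne j}\bar z_iz_jH_{ij}$. Then $L_z$ is Hermitian, $\E L_z=0$, $\|L_z\|\le n-1$, and
\[
\E\Tr[\tau(L_z)_\pm]\le\sqrt n/4\qquad\text{for every state }\tau .
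\]
\end{lemma}
\begin{proof}
The first two claims are immediate. Let $Z=\sum_je^{2\pi ij/n}\proj j$ act on the block index. The off-diagonal part of $H$ is $\frac1n\sum_{s=1}^{n-1}(H-Z^sHZ^{-s})$, which has norm at most $(n-1)/n$. The operator $L_z$ is its partial expectation in the vector $\sum_iz_i\ket i$ of squared norm $n$, so $\|L_z\|\le n-1$. Next, since $H^2\le H$,
\[
\E L_z^2=\sum_{i\ne j}H_{ij}H_{ji}=\sum_i\bigl((H^2)_{ii}-H_{ii}^2\bigr)\le\sum_i(H_{ii}-H_{ii}^2)\le\frac n4I .
\]
As $\E L_z=0$, both expectations in the statement equal $\frac12\E\Tr[\tau|L_z|]$. By Cauchy--Schwarz, this is at most $\frac12(\E\Tr[\tau L_z^2])^{1/2}\le\sqrt n/4$.
\end{proof}

\begin{theorem}\label{thm:dist}
Every $(\eps,\delta)$-QLDP channel satisfies
\[
\DEB(\cN)\le\tfrac12\sqrt{d_A}\,\sinh\eps+2(d_A-1)\delta .
\]
Every $\eps$-QLDP channel satisfies $\DEB(\cN)\le\frac12\sqrt m\,\sinh\eps$.
\end{theorem}
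\begin{proof}
For channels $\cN$ and $\cM$, the quantity $\frac12\|\cN-\cM\|_\diamond$ is the maximum of $\Tr[TJ(\cN-\cM)]$ over all $T$ such that $0\le T\le\rho\otimes I$ for some state $\rho$ \cite{Watrous}. This set of operators and the set of EB channels are both convex and compact. By the minimax theorem, we may choose $\cM$ after $T$.

Each such $T$ has the form $(\sqrt\rho\otimes I)H(\sqrt\rho\otimes I)$ with $0\le H\le I$. It therefore suffices to fix $H$ and a pure state $\omega$ on $R\otimes A$, with $\dim R=d_A$, and to bound
\[
\Gamma=\Tr\bigl[H\,(\id\otimes(\cN-\cM))(\omega)\bigr]
\]
for one EB channel $\cM$ of our choice. Let $S=\cN(\sigma)$ for an arbitrary fixed state $\sigma$.

\emph{Input dimension.} Take a Schmidt decomposition $\ket\omega=\sum_i\sqrt{p_i}\ket{ii}$. Let $\cP$ be complete dephasing of $A$ in the Schmidt basis, and choose the EB channel $\cM=\cN\circ\cP$. Form $L_z$ from the blocks of $H$ with respect to $R$, and let $\ket{\xi_z}=\sum_i\sqrt{p_i}\,\bar z_i\ket i$, a unit vector. Then
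\[
\Gamma=\sum_{i\ne j}\sqrt{p_ip_j}\,\Tr[H_{ji}\,\cN(\ket i\bra j)]
=\E\Tr\bigl[L_z\,\bigl(\cN(\proj{\xi_z})-S\bigr)\bigr],
\]
where subtracting $S$ is allowed because $\E L_z=0$. For any $M\ge0$ and any state $\xi$, privacy gives
\[
-(1-e^{-\eps})\Tr[MS]-\delta\|M\|\le\Tr[M(\cN(\xi)-S)]\le(e^\eps-1)\Tr[MS]+\delta\|M\| .
\]
Apply the upper bound to $(L_z)_+$ and the lower bound to $(L_z)_-$. By Lemma~\ref{lem:phase},
\[
\Gamma\le(e^\eps-e^{-\eps})\frac{\sqrt{d_A}}4+2(d_A-1)\delta .
\]

\emph{Output dimension, for $\delta=0$.} Now let $\cP$ be complete dephasing of $B$ in an eigenbasis $(\ket a)$ of $S$, and choose $\cM=\cP\circ\cN$. Form $L_z$ from the blocks of $H$ with respect to this basis, and put $\ket z=\sum_az_a\ket a$. Then $\E[L_z\otimes\proj z]=H-(\id\otimes\cP)(H)$. Using $\E L_z=0$ again, we get
\[
\Gamma=\E\Tr[(L_z\otimes X_z)\,\omega],\qquad X_z=\cN^\dagger(\proj z)-I .
\]
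Since $\bra zS\ket z=\Tr S=1$, privacy gives $-(1-e^{-\eps})I\le X_z\le(e^\eps-1)I$. Hence
\[
L_z\otimes X_z\le\bigl((e^\eps-1)(L_z)_++(1-e^{-\eps})(L_z)_-\bigr)\otimes I .
\]
Lemma~\ref{lem:phase} with $\tau=\Tr_A\omega$ yields $\Gamma\le\frac12\sqrt{d_B}\sinh\eps$.
\end{proof}

Next we show that neither term can be improved beyond a constant factor. Let $\Delta^*(d,\eps,\delta)$ be the supremum of $\DEB(\cN)$ over all $(\eps,\delta)$-QLDP channels with input dimension $d$.

\begin{theorem}\label{thm:distopt}
\begin{enumerate}
\item[(a)] If $\eps\ge\eps_d$ and $\delta\le1/(d-1)$, then $\Delta^*(d,\eps,\delta)\ge(d-1)\delta/2$.
\item[(b)] There are universal constants $c_0,C_0>0$ such that, for $C_0/d\le\eps\le1$ and all $\delta\in[0,1]$,
\[
c_0\min\{1,\eps\sqrt d+\delta d\}\le\Delta^*(d,\eps,\delta)\le2\min\{1,\eps\sqrt d+\delta d\}.
\]
\end{enumerate}
The lower bounds are achieved by channels with output dimension $d$.
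\end{theorem}
\begin{proof}
(a) Let $t_1=-1/(d-1)$ and $p=(d-1)\delta$, and consider $\cN=(1-p)\cT_{t_0}+p\cT_{t_1}$, with $\cT_t$ as in \eqref{eq:Tt}. The channel $\cT_{t_0}$ is $\eps_d$-QLDP. The channel $\cT_{t_1}$ is $(0,\frac1{d-1})$-QLDP, because $\cT_{t_1}(\rho)-\cT_{t_1}(\sigma)=t_1(\rho-\sigma)^T$. So $\cN$ is $(\eps_d,\delta)$-QLDP.

The swap $F$ has expectation $td+(1-t)/d$ in the state $J(\cT_t)/d$. This equals $0$ at $t_0$ and $-1$ at $t_1$, so $\Tr[FJ(\cN)/d]=-p$. Separable states have nonnegative swap expectation, and $\|F\|=1$. Hence $\DEB(\cN)\ge p/2$.

(b) The upper bound follows from Theorem~\ref{thm:dist}, since $\sinh\eps\le2\eps$ for $\eps\le1$. For $C_0\ge2$ we have $\eps\ge2/d\ge\eps_d$, so (a) and monotonicity in $\delta$ give $\Delta^*\ge\frac12\min\{1,(d-1)\delta\}$. Proposition~\ref{prop:random} gives $\Delta^*\ge c_1\min\{1,\eps\sqrt d\}$. The larger of these two bounds is at least their average, which proves the claim.
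\end{proof}

At the threshold $\eps=\eps_d$, part (a) and Proposition~\ref{prop:delta} agree to within a factor of two for all $\delta\le1/(d-1)$. They agree exactly at $\delta=1/(d-1)$.

\section{Applications to composition and learning}\label{sec:app}

\subsection{Composition with entangled inputs}
The composition theorem of \cite[Sec.~IV]{BNL} requires $\eps<\eps_{d_A}$ and costs about $2(d_A-1/d_A)\eps$ per channel for small $\eps$. Its proof bounds each channel above and below by multiples of a constant channel. Theorem~\ref{thm:main} gives bounds of this kind in terms of $m$.

\begin{corollary}
For $i=1,\dots,n$, let $\cN_i$ be an $\eps^{(i)}$-QLDP channel whose smaller dimension is $m_i$, and suppose that $\eps^{(i)}<\eps_{m_i}$. Then $\bigotimes_i\cN_i$ is QLDP, for arbitrary entangled inputs and global measurements, with parameter
\[
\sum_{i=1}^n\log\frac{m_ie^{\eps^{(i)}}-m_i+1}{m_ie^{-\eps^{(i)}}-m_i+1}.
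\]
\end{corollary}
\begin{proof}
Consider one factor and drop the index. Let $S$ be any output state of $\cN$, and set $\cR(X)=\Tr[X]S$, $\beta=me^{-\eps}-m+1>0$ and $\gamma=me^\eps-m+1$. For states $\rho$ and $\sigma$, compare first $\cN(\rho)$ with $\cN(\sigma)$, and then $\cN(\sigma)$ with $S$. This gives
\[
\beta S\le m\,\cN(\sigma)-(m-1)\,\cN(\rho)\le\gamma S .
\]
The two inequalities say that $\cN-\beta\cR$ and $\gamma\cR-\cN$ are $\eps_m$-private; positivity is the case $\rho=\sigma$. By Theorem~\ref{thm:main}, both maps have positive semidefinite Choi operators, so $\beta J(\cR)\le J(\cN)\le\gamma J(\cR)$. Inequalities between positive operators are preserved by tensor products. Therefore every output of $\bigotimes_i\cN_i$ lies between $\bigotimes_i\beta_iS_i$ and $\bigotimes_i\gamma_iS_i$.
\end{proof}

The cost is about $2m\eps$ per channel. For qubit outputs it is about $4\eps$, and the bound holds for all $\eps<\log2$ and all input dimensions. When $d_A\le d_B$, the constant of \cite{BNL} is slightly smaller.

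\subsection{Private learning with short quantum messages}
Consider a learner with unlimited quantum memory. In each round it chooses an $\eps$-QLDP channel, possibly depending on its earlier measurement outcomes, and receives the output of that channel on a fresh copy of an unknown state $\rho$.

\begin{corollary}
Suppose that each output consists of a classical message and a quantum system of dimension at most $b$, and that $\eps\le\eps_b$. Then the learner's output distribution can be reproduced, for every $\rho$, by a learner that measures the same number of copies one at a time and has only classical memory.
\end{corollary}
\begin{proof}
We follow the simulation argument of \cite[Sec.~V]{BNL}. By Remark~\ref{rem:hybrid}, each chosen channel has a measure-and-prepare form, and the simulator performs its measurement on the fresh copy. Conditioned on all classical outcomes so far, the state of the original learner's memory does not depend on $\rho$. The simulator can therefore store a classical description of that state and sample the learner's measurement outcomes from it.
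\end{proof}

For example, distinguishing pure $n$-qubit states from the maximally mixed state takes $\Omega(2^{n/2})$ copies without quantum memory \cite[Theorem~5.11]{CCHL}. The same lower bound thus holds with quantum memory at the constant privacy level $\eps=\log2$, if each user sends one qubit along with any amount of classical data.

\section{Conclusion}\label{sec:concl}

The exact threshold for a locally private channel to break entanglement is $\log\frac m{m-1}$, where $m$ is the smaller of its two dimensions. This threshold is the first of the values $\eps_m<\eps_{m-1}<\dots<\eps_2$, and each successive value permits one more unit of Schmidt number. Entanglement that survives a constant perturbation in diamond norm appears only later, when $\eps$ is of order $m^{-1/2}$.

Three points remain open. Between consecutive values $\eps_r$, we have determined the largest Schmidt number only to within one. Our extremal channels have a second dimension $\binom m{r-1}\binom mr$, which is exponential for $r\approx m/2$, and the answer for $d_A=d_B$ may be smaller. Finally, the optimal constants in Theorem~\ref{thm:distopt} are unknown.

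\appendix
\section{Private channels far from entanglement-breaking}\label{app}

We perturb the completely depolarizing channel in a Gaussian direction, a standard device in the geometry of quantum states \cite{AS}. We use two facts about nets \cite[Ch.~4]{Vershynin}. The unit sphere of $\C^k$ has a $\frac14$-net with at most $9^{2k}$ points. For Hermitian $X$, the maximum of $|\bra xX\ket x|$ over such a net is at least $\|X\|/2$.

\begin{proposition}\label{prop:random}
There are universal constants $c_1,C_0>0$ such that, for $C_0/d\le\eps\le1$, some $\eps$-QLDP channel on $\C^d$ satisfies $\DEB(\cN)\ge c_1\min\{1,\eps\sqrt d\}$.
\end{proposition}
\begin{proof}
Let $A=B=\C^d$. Let $G$ be a standard Gaussian vector, for the Hilbert--Schmidt inner product, in the real space of Hermitian operators on $A\otimes B$ with $\Tr_BG=0$. This space has dimension $q=d^4-d^2\ge\max\{12,\frac34d^4\}$. For each unit vector $w$, the variable $\bra wG\ket w$ is a centered Gaussian with variance at most one.

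Let $h(G)$ be the maximum of $|\bra{x\otimes y}G\ket{x\otimes y}|$ over unit vectors $x$ and $y$. Union bounds over a net of $A\otimes B$, and over a product of nets of $A$ and $B$, give
\[
\Pr[\|G\|>8d]\le2\cdot9^{2d^2}e^{-8d^2}<0.01,\qquad
\Pr[h(G)>20\sqrt d]\le2\cdot9^{4d}e^{-25d/2}<0.01 .
\]
The variable $\Tr G^2$ has mean $q$ and variance $2q$, so Chebyshev's inequality gives $\Pr[\Tr G^2<q/3]\le9/(2q)\le3/8$. Hence some realization of $Y=G/(8d)$ satisfies
\[
\Tr_BY=0,\qquad\|Y\|\le1,\qquad h(Y)\le\frac5{2\sqrt d},\qquad\Tr Y^2\ge\frac{d^2}{256}.
\]

Put $a=\min\{1,\eps\sqrt d/10\}$. Then $(I+aY)/d$ is the Choi operator of a channel $\cN$. Since $a\,h(Y)\le\eps/4$, every output of $\cN$ lies between $(1-\eps/4)I/d$ and $(1+\eps/4)I/d$. For $\eps\le1$ we have $\eps/4\le\tanh(\eps/2)$, so $\cN$ is $\eps$-QLDP.

The expectation of $Y$ in the state $J(\cN)/d$ is $a\Tr Y^2/d^2\ge a/256$. In every separable state it is at most $h(Y)$. As $\|Y\|\le1$,
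\[
\DEB(\cN)\ge\frac12\Bigl(\frac a{256}-\frac5{2\sqrt d}\Bigr).
\]
Take $C_0=1280^2$. The hypothesis gives $d\ge C_0$ and $\eps d\ge C_0$, so $a\sqrt d\ge1280$. Thus $\DEB(\cN)\ge a/1024$, and the claim holds with $c_1=1/10240$.
\end{proof}

\end{document}
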